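# Categorified quantum groups over the integers: the Grothendieck ring in every type, and unique decomposition exactly for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khovanov, Lauda, Mackaay and Stošić proved that categorified quantum $\mathfrak{sl}_2$ over $\mathbb Z$ has the expected Grothendieck ring, and that its 1-morphisms decompose uniquely into lifts of the canonical basis. We compute the Grothendieck ring for every symmetrizable Kac–Moody algebra over every commutative ring. We extend the decomposition theorem to the whole of quantum $\mathfrak{sl}_3$. For every other connected Dynkin diagram, and all parameters, we show that even cancellation of direct summands fails over $\mathbb Z$.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra and $\mathcal A=\mathbb Z[q,q^{-1}]$. Let $\dot U_{\mathcal A}$ be Lusztig's idempotented integral form, with canonical basis $\dot{\mathbb B}$. Let $\dot{\mathcal U}_\Bbbk$ be the Karoubi envelope of the graded Khovanov–Lauda–Rouquier 2-category over a commutative ring $\Bbbk$.

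For $\mathfrak g=\mathfrak{sl}_2$, the thick calculus of [KLMS] gives two theorems (Corollary 5.14 and Proposition 5.13 there).

* **(I)** $K_0(\dot{\mathcal U}_{\mathbb Z})\cong\dot U_{\mathcal A}$.
* **(II)** Every 1-morphism of $\dot{\mathcal U}_{\mathbb Z}$ is uniquely a sum of indecomposables. Up to shift, their classes are the elements of $\dot{\mathbb B}$.

### Previous results

Over a field, (I) holds for all $\mathfrak g$. Khovanov and Lauda [KL3] reduced it to a nondegeneracy statement, which they proved for $\mathfrak{sl}_n$ and Webster [W2] proved in general.

Theorem A of [W2] is phrased for all commutative rings in which the symmetrizing integers are invertible. We use its nondegeneracy assertion. However, the passage in [KL3] from nondegeneracy to $K_0$ of the Karoubi envelope uses the Krull–Schmidt theorem over a field. Its conclusion cannot hold for all such rings: $\Bbbk=\mathbb Q\times\mathbb Q$ gives two copies of $\dot U_{\mathcal A}$.

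Statement (II) holds in types ADE over a field of characteristic zero [W1]. Stošić [St] extended the explicit decompositions to the positive half of $\mathfrak{sl}_3$. Over an arbitrary field, Lee [Le] showed that the crystal of indecomposables does not depend on the field. The basis itself can depend on it: the torsion examples of Braden, Polo and Williamson (see [Wi]) transfer by [W3] to $\mathfrak{sl}_n$ for suitable $n$.

### New results

**Theorem A.** For every symmetrizable $\mathfrak g$, every commutative ring $\Bbbk$ and every choice of parameters, there is a ring isomorphism
$$K_0(\Bbbk)\otimes_{\mathbb Z}\dot U_{\mathcal A}\xrightarrow{\ \sim\ }K_0(\dot{\mathcal U}_\Bbbk).$$
It sends $[V]\otimes M$ to $[V\otimes_\Bbbk M]$ for each monomial $M$ in divided powers. In particular, (I) holds for every $\mathfrak g$.

**Theorem B.** Let $\mathfrak g=\mathfrak{sl}_3$. There are 1-morphisms $\mathsf P_b$ $(b\in\dot{\mathbb B})$, defined over $\mathbb Z$ and with $[\mathsf P_b]=b$, that have the following property. Over any commutative ring $\Bbbk$, every 1-morphism is isomorphic to a finite sum $\bigoplus_b V_b\otimes\mathsf P_b$, where the finitely generated graded projective $\Bbbk$-modules $V_b$ are unique up to isomorphism. In particular, (II) holds over $\mathbb Z$ and over every field.

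**Theorem C.** Let the Dynkin diagram be connected and different from $A_1$ and $A_2$, and take any parameters over $\mathbb Z$.

1. For infinitely many primes $p$, the bases of indecomposables over $\mathbb F_p$ and over $\mathbb Q$ differ, even up to shifts. In finite and simply-laced types this happens for every prime.
2. There are 1-morphisms $X,X',Y$ of $\dot{\mathcal U}_{\mathbb Z}$ with $X\oplus Y\cong X'\oplus Y$ and $X\not\cong X'$.

Unique decomposition implies cancellation, so we obtain a complete classification.

**Corollary.** For a connected Dynkin diagram, $\dot{\mathcal U}_{\mathbb Z}$ has unique decomposition into indecomposables if and only if $\mathfrak g$ is $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$.

In [KLMS], (I) is deduced from (II). Theorem C shows that this route is unavailable in general. Theorem B gives integral decompositions of all products of divided powers for $\mathfrak{sl}_3$; we do not give closed diagrammatic formulas for the projections.

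## 2. Conventions and quoted results

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix, with $I$ finite and $d_ia_{ij}=d_ja_{ji}$. We use a weight lattice in which the simple roots $\alpha_i$ are independent and the integers $\langle h_i,\lambda\rangle$ can be prescribed arbitrarily.

*Parameters* are polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)\in\Bbbk[u,v]$ for $i\ne j$. They are homogeneous of degree $-2d_ia_{ij}$ when $\deg u=2d_i$ and $\deg v=2d_j$. The coefficient $t_{ij}$ of $u^{-a_{ij}}$ is a unit. We use the presentation of the 2-category in [Br].

A *word* is a product of the $E_i$ and $F_i$. We write $\operatorname{Hom}$ for 2-morphisms of degree zero, $\operatorname{HOM}$ for those of all degrees, and $\{t\}$ for the shift.

Every choice of parameters is a specialization of the universal choice. This is defined over a ring $\Bbbk_0$, a polynomial ring over $\mathbb Z$ with some variables inverted. Thus $\Bbbk_0$ is a normal noetherian domain of finite global dimension, and $K_0(\Bbbk_0)=\mathbb Z$. Let $K$ be its fraction field. Since the 2-category is given by a presentation, its HOM spaces commute with base change.

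**(K1) Basis theorem.** Let $\Pi$ be the polynomial ring on the clockwise bubbles of positive degree, placed in the rightmost region. The HOM space between two words is free over $\Pi$. A basis is obtained by choosing one minimal diagram for each matching of the endpoints, and putting any number of dots at a fixed place on each strand.

Spanning holds over any ring ([KL3, §3.2]; [BE, §8] for general parameters). Independence over $K$ is [W2, Theorem A]. Hence (K1) holds over $\Bbbk_0$, and so over every $\Bbbk$. In particular, HOM spaces are bounded below and finitely generated projective in each degree.

**(K2)** Over a field, $K_0(\dot{\mathcal U})\cong\dot U_{\mathcal A}$, compatibly with monomials in divided powers. This follows from (K1) by [KL3, Theorems 1.1 and 1.2]; see [BE] for general parameters.

**(K3) Strings** ([KL1, §3.2], [KL2], [Ro]). Let $i_1,i_2,\dots$ run periodically through $I$. For a finitely supported sequence $\mathbf a$ of nonnegative integers, put $\theta_{\mathbf a}=\theta_{i_1}^{(a_1)}\theta_{i_2}^{(a_2)}\cdots$ in Lusztig's algebra $\mathbf f_{\mathcal A}$.

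Over a field, the graded projectives of the quiver Hecke algebras $R(\nu)$ have Grothendieck group $\mathbf f_{\mathcal A}$, and $\theta_{\mathbf a}$ is the class of a projective $P_{\mathbf a}$. For each graded simple module $S$ there is a lexicographically greatest $\mathbf a$ with $\operatorname{HOM}(P_{\mathbf a},S)\neq0$, called the *string* of $S$. This space is one-dimensional, and the string determines $S$ up to shift.

Further standard facts are stated where they are used.

## 3. The Grothendieck ring

Fix weights $\lambda,\mu$ and put $\mathcal C_\Bbbk=\dot{\mathcal U}_\Bbbk(\lambda,\mu)$. The next lemma uses the length filtration of [KL3]; see also [BWW]. What matters for us is that a single ordered list of monomials works for all fields.

**Lemma 3.1.** There are shifted monomials in divided powers $M_1,M_2,\dots$, finitely many of each length, whose classes form an $\mathcal A$-basis of $1_\mu\dot U_{\mathcal A}1_\lambda$, with the following properties over every field $\mathbb F$ and for all parameters.

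1. The indecomposables of $\mathcal C_{\mathbb F}$ can be listed without repetition as $P_s\{t\}$, and $\operatorname{End}(P_s)$ has residue field $\mathbb F$.
2. $M_s$ is the direct sum of $P_s$ and shifts of objects $P_r$ with $r<s$.
3. A word of length $n$ involves only those $P_s$ for which $M_s$ has length at most $n$.

*Proof.* By (K3), $P_{\mathbf a}$ involves only projective covers of simples with strings $\ge\mathbf a$. If $\mathbf a$ is a string, the corresponding cover occurs exactly once. So the $\theta_{\mathbf a}$ indexed by strings form a basis of $\mathbf f_{\mathcal A}$. It also follows that $\mathbf a$ is a string exactly when $\theta_{\mathbf a}$ is not in the $\mathbb Q(q)$-span of the $\theta_{\mathbf c}$ with $\mathbf c>\mathbf a$. Hence the set of strings is independent of $\mathbb F$ and of the parameters.

Let $E_{\mathbf a}$ be the monomial corresponding to $\theta_{\mathbf a}$, and let $E_{\mathbf a}^*$ be its right dual, a shifted monomial in the $F_i^{(n)}$. Take for the $M_s$ all products $1_\mu E_{\mathbf a}E_{\mathbf a'}^*1_\lambda$ with $\mathbf a,\mathbf a'$ strings. They form a basis by the triangular decomposition [Lu, 23.2]. Order them by increasing length. Within one length, put $(\mathbf c,\mathbf c')$ no later than $(\mathbf a,\mathbf a')$ whenever $\mathbf c\ge\mathbf a$ and $\mathbf c'\ge\mathbf a'$.

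Work modulo the morphisms that factor through words of length less than $n$. The commutation isomorphisms make each word of length $n$ isomorphic to one with all $E$'s on the left. By (K1), all morphisms between such words come from the algebras $R(\nu)\otimes R(\nu')^{\rm op}\otimes\Pi$.

Let $P,P'$ be indecomposable projectives over $R(\nu),R(\nu')$. In the quotient category, the graded endomorphism ring of the corresponding 1-morphism $PP'^*$ is a quotient of
$$\operatorname{END}(P)\otimes\operatorname{END}(P')^{\rm op}\otimes\Pi .$$
This algebra is graded local with residue field $\mathbb F$. Indeed, each factor has that property and is finite over a connected, nonnegatively graded central subalgebra.

So $PP'^*$ has at most one indecomposable summand that does not occur in shorter words. That summand has multiplicity one and residue field $\mathbb F$. Every new indecomposable arises in this way, up to shift.

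Consequently the number of indecomposables, up to shift, in words of length at most $n$ is at most the number of $M_s$ of length at most $n$. By (K2) the classes of these $M_s$ are independent, so equality holds. Each pair of strings therefore contributes exactly one new indecomposable, and distinct pairs contribute distinct ones. No nonzero object is isomorphic to a nontrivial shift of itself, since HOM spaces are bounded below. All three assertions follow. ∎

### Proof of Theorem A

Let $\mathcal D_s\subset\mathcal C_\Bbbk$ consist of the summands of finite sums of shifts of $M_1,\dots,M_s$. Let $\mathcal C_\Bbbk/\mathcal D_s$ be the quotient by the morphisms that factor through $\mathcal D_s$. Its morphism spaces are cokernels of composition maps, so they commute with base change.

**Step 1: every object lies in some $\mathcal D_s$.** It suffices to treat a word $W$ over $\Bbbk_0$. By Lemma 3.1, for $s$ large the finite $\Bbbk_0$-module $\operatorname{End}_{\mathcal C/\mathcal D_s}(W)$ vanishes over every residue field. It is therefore zero, and $W\in\mathcal D_s$.

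**Step 2: the layers.** Put $\Gamma=\operatorname{END}_{\mathcal C/\mathcal D_{s-1}}(M_s)$. We claim that there is a nilpotent ideal $N$ of $\Gamma^0$ with
$$\Gamma^0=\Bbbk\oplus N,\qquad \Gamma^d\,\Gamma^{-d}\subset N\quad(d\ne0).\tag{3.1}$$
The claim is preserved by base change, so let $\Bbbk=\Bbbk_0$.

By Lemma 3.1, for each prime $\mathfrak p$ the algebra $\Gamma^0\otimes\kappa(\mathfrak p)$ is local with residue field $\kappa(\mathfrak p)$. Taking $\mathfrak p=0$ gives a homomorphism $\chi:\Gamma^0\to K$. Its image is finite over $\Bbbk_0$, hence equals $\Bbbk_0$ by normality. Thus $\Gamma^0=\Bbbk_0\oplus N$ with $N=\ker\chi$.

For each $\mathfrak p$, the ideal $N\otimes\kappa(\mathfrak p)$ is proper in a finite-dimensional local algebra, so it is nilpotent. A prime quotient of $\Gamma^0$ lying over $\mathfrak p$ embeds in its own scalar extension to $\kappa(\mathfrak p)$. Hence $N$ maps to zero in every prime quotient. As $\Gamma^0$ is noetherian, $N$ is nilpotent.

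If $\chi(\Gamma^d\Gamma^{-d})\ne0$, then over $K$ the object $P_s$ is a summand of $P_s\{\pm d\}$. This forces $d=0$, proving (3.1).

**Step 3: spanning.** Let $\mathfrak n=N\oplus\bigoplus_{d\neq0}\Gamma^d$. It is an ideal with $\Gamma/\mathfrak n=\Bbbk$. Reduction modulo $\mathfrak n$ gives a full functor from $\mathcal D_s/\mathcal D_{s-1}$ to finitely generated graded projective $\Bbbk$-modules. It sends $V\otimes M_s$ to $V$.

Its kernel on each endomorphism ring is nilpotent. To see this, expand a long product of matrices with homogeneous entries in $\mathfrak n$ as a sum over paths of indices. A long path visits some index many times, and each closed subpath contributes an element of $N$.

So every $X\in\mathcal D_s$ is isomorphic modulo $\mathcal D_{s-1}$ to some $X_1=V\otimes M_s$. We now use a standard argument of Heller. Choose $f:X\to X_1$ and $g:X_1\to X$ that are inverse in the quotient. Write $1-gf=g'f'$ with $f':X\to D$ and $D\in\mathcal D_{s-1}$. Then $(f,f'):X\to X_1\oplus D$ is split injective. Its complement $D'$ vanishes in the quotient, so $D'\in\mathcal D_{s-1}$. Therefore
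$$[X]=[V\otimes M_s]+[D]-[D'].$$
By induction, the classes $[M_s\{t\}]$ span $K_0(\mathcal C_\Bbbk)$ over $K_0(\Bbbk)$.

**Step 4: independence.** Suppose $\sum v_{s,t}[M_s\{t\}]=0$ with $v_{s,t}\in K_0(\Bbbk)$ not all zero. By Step 1, this relation already holds in $K_0(\operatorname{add}G_\Bbbk)$, where $G$ is some finite sum of shifts of the $M_r$ over $\Bbbk_0$. Put $\Lambda=\operatorname{End}(G)$. It is finitely generated and projective over $\Bbbk_0$.

Choose $v_{s,t}\neq0$ with $s$ maximal. Take the simple $\Lambda\otimes K$-module corresponding to $P_s\{t\}$, and a finitely generated $\Lambda$-submodule $L$ that spans it. Truncate a resolution of $L$ by finitely generated free $\Lambda$-modules at the global dimension of $\Bbbk_0$. This gives a finite resolution $L_\bullet$ by $\Lambda$-modules that are finitely generated projective over $\Bbbk_0$.

The formula
$$[X]\longmapsto\sum_n(-1)^n\bigl[\operatorname{Hom}(G_\Bbbk,X)\otimes_\Lambda L_n\bigr]$$
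defines a $K_0(\Bbbk)$-linear map $K_0(\operatorname{add}G_\Bbbk)\to K_0(\Bbbk)$. Its value on $M_r\{t'\}$ comes from $K_0(\Bbbk_0)=\mathbb Z$, so it can be computed over $K$. That value is the multiplicity of $P_s\{t\}$ in $M_r\{t'\}$, which for $r\le s$ is $\delta_{rs}\delta_{tt'}$. Applying the map to the relation gives $v_{s,t}=0$, a contradiction.

**Step 5: the ring structure.** By Steps 3 and 4, base change $K_0(\dot{\mathcal U}_{\Bbbk_0})\to K_0(\dot{\mathcal U}_K)=\dot U_{\mathcal A}$ is a ring isomorphism. Its inverse, followed by base change to $\Bbbk$, is a ring map that respects monomials. Its $K_0(\Bbbk)$-linear extension is bijective, again by Steps 3 and 4. ∎

## 4. The case of $\mathfrak{sl}_3$

Rescaling dots and crossings reduces any parameters to $Q_{12}=u-v$. Over a field of characteristic zero, the indecomposables are the shifts of objects $P_b$ with $[P_b]=b\in\dot{\mathbb B}$, and
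$$\dim_q\operatorname{HOM}(P_b,P_{b'})\in\delta_{bb'}+q\mathbb N[[q]].\tag{4.1}$$
This is [W1, Theorem A], together with the almost orthonormality of $\dot{\mathbb B}$ [Lu, 26.3].

We will show that, at $q=1$, a dual canonical basis vector is determined up to a scalar by the words on which it vanishes.

### 4.1 Supports

Let $\mathcal R=\mathbb Q[x_{ij}:1\le i,j\le3]$. Let $\mathcal R_{\mu\lambda}$ be spanned by the monomials $x^A$ whose exponent matrix $A$ has row sums $\mu$ and column sums $\lambda$. Put
$$\Delta=x_{12}x_{23}-x_{13}x_{22},\qquad \Delta'=x_{21}x_{32}-x_{22}x_{31}.$$
For $i=1,2$ put $y_i(t)=1+te_{i,i+1}$ and $y_{-i}(t)=1+te_{i+1,i}$. For $w=(i_1,\dots,i_n)$ put
$$g_w=g\bigl(y_{i_1}(t_1)\cdots y_{i_n}(t_n)\bigr).$$
For $f,g\in\mathcal R_{\mu\lambda}$, write $g\preceq f$ if, for every $w$, every monomial occurring in $g_w$ occurs in $f_w$.

This relation is preserved by transposition and by the rotation $x_{ij}\mapsto x_{4-i,4-j}$. It is also preserved by the eight *Chevalley derivations*
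$$\sum_j x_{ij}\,\partial/\partial x_{i'j},\qquad \sum_jx_{ji}\,\partial/\partial x_{ji'}\qquad(|i-i'|=1).$$
Indeed, each of these amounts to adding a letter at one end of $w$ and taking the linear coefficient in its variable.

Take $w=(-1,-2,-1,1,2,1)$. For $h$ invertible diagonal and $t_2t_5\neq0$, the matrices $h\,y_{-1}(t_1)\cdots y_1(t_6)$ form an open coordinate chart on the space of matrices. In this chart $g=h^\mu g_w$, and
$$x_{12}=h_1(t_4+t_6),\qquad x_{13}=h_1t_4t_5,\qquad \Delta=h_1h_2t_5t_6.\tag{4.2}$$
So the orders of vanishing of $g$ along $x_{13}=0$, along $\Delta=0$ and along $x_{12}=x_{13}=0$ are the lowest degrees of $g_w$ in $t_4$, in $t_6$ and in $(t_4,t_6)$. The last order equals $\mu_1-\deg_{x_{11}}g$. Using the rotation as well, we obtain the following.

**Lemma 4.1.** Let $g\preceq f$. If $f=0$, then $g=0$. Every power of $x_{13}$, $x_{31}$, $\Delta$ or $\Delta'$ that divides $f$ also divides $g$. The degrees of $g$ in $x_{11}$ and in $x_{33}$ are at most those of $f$. ∎

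### 4.2 Good bases

If $A,B$ have the same row and column sums, there are unique integers $r,s,u,v$ with
$$B-A=\begin{pmatrix}-r&r-u&u\\ r-v&u+v-r-s&s-u\\ v&s-v&-s\end{pmatrix}.\tag{4.3}$$
Write $B\ge A$ if $r,s,u,v\ge0$. Call a basis $\{f_A\}$ of $\mathcal R$ *good* if it satisfies three conditions.

* **(G1)** $f_A\in x^A+\sum_{B>A}\mathbb Qx^B$.
* **(G2)** For each $n$, the ideal $\Delta^n\mathcal R$ is spanned by the $f_A$ with $A_{12},A_{23}\ge n$. The ideal $\Delta'^n\mathcal R$ is spanned by those with $A_{21},A_{32}\ge n$.
* **(G3)** For a Chevalley derivation $D$, let $n_D(A)$ be the largest $n$ with $D^nf_A\neq0$. Then $D^{n_D(A)}f_A$ is a multiple of a basis vector $f_{\pi_D(A)}$, and $A\mapsto(n_D(A),\pi_D(A))$ is injective.

Transposition and rotation carry good bases to good bases. By (G1), $x^A$ is the leading monomial of $f_A$ in the lexicographic order $x_{11}>x_{12}>\dots>x_{33}$. By (G3), each $\ker D^n$ is spanned by basis vectors.

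We recall the standard description of the dual canonical basis at $q=1$.

* The degree $N$ part of $\mathcal R$ is dual to the Schur algebra $S(3,N)$. The coefficients of $g_w$ are the values of $g$ on monomials in divided powers.
* $S(3,N)$ is the quotient of $\dot U|_{q=1}$ by the ideal generated by the $1_\nu$ with $\nu$ not a weight of $(\mathbb Q^3)^{\otimes N}$ [DG].
* The elements of $\dot{\mathbb B}$ with nonzero image map bijectively to the canonical basis of the Schur algebra ([SV]; [W3, Theorem A]). Each element survives for some $N$. The dual basis $\{f_A\}$ satisfies (G1), by the triangularity of [BLM].
* The restrictions of the $f_A$ to $SL_3$ form the dual canonical basis of $\mathbb Q[SL_3]$. This basis is permuted by the diagram automorphism. It is an upper global basis for the left and right actions [Ka1, Ka2], which gives (G3) by [Ka1, §5].

**Lemma 4.2.** The dual canonical basis is good.

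*Proof.* Only (G2) remains. By (G1), the ideal $(x_{13}^n)$ of $\mathbb Q[SL_3]$ is spanned by basis vectors. The diagram automorphism carries it to $(\Delta^n)$, which is therefore also spanned by basis vectors.

By (4.2), an element of $\mathcal R_{\mu\lambda}$ whose restriction lies in $(\Delta^n)$ is divisible by $\Delta^n$ in $\mathcal R$. So $\Delta^n\mathcal R$ is spanned by some of the $f_A$. Its leading monomials are the multiples of $(x_{12}x_{23})^n$, and this identifies those $A$. The transposed argument treats $\Delta'$. ∎

Put $D=\sum_jx_{1j}\partial/\partial x_{2j}$ and $D'=\sum_jx_{2j}\partial/\partial x_{1j}$. Define
$$e(A)=\max\{A_{21},\ \ A_{21}+A_{22}-A_{11},\ \ A_{21}+A_{22}+A_{23}-A_{11}-A_{12}\}.\tag{4.4}$$

**Lemma 4.3.** For a good basis, $n_D(A)=e(A)$ and $n_{D'}(A)=e(A)+\mu_1-\mu_2$. In particular, $n_D(A)\ge A_{21}$ and $n_{D'}(A)\ge A_{13}$. Both $\pi_D$ and $\pi_{D'}$ preserve the entry $A_{33}$.

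*Proof.* We use the usual bracketing rule. For $j=1,2,3$ in turn, write $A_{2j}$ closing brackets and then $A_{1j}$ opening brackets. After matching, $e(A)$ closing brackets and $e(A)+\mu_1-\mu_2$ opening brackets remain.

In $x^A$, replace each matched product $x_{1j}x_{2l}$ $(j<l)$ by the minor $x_{1j}x_{2l}-x_{1l}x_{2j}$. The resulting polynomials $\phi_A$ have leading monomials $x^A$, so they form a basis.

The derivation $D$ kills these minors. For $n=e(A)$ we therefore have
$$D^{n+1}\phi_A=0,\qquad D^n\phi_A=n!\,\phi_{\hat A},$$
where $\hat A$ is obtained by reversing all unmatched closing brackets.

Fix $\mu,\lambda,n$ such that the set $S$ of matrices with these sums and with $e=n$ is nonempty. Let $S'$ be the set of matrices with row sums $(\mu_1+n,\mu_2-n,\mu_3)$, column sums $\lambda$ and $e=0$. The map $A\mapsto\hat A$ is a bijection $S\to S'$. Its inverse reverses the first $n$ unmatched opening brackets.

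It follows that $\ker D^{n+1}$ is spanned by the $\phi_A$ with $e(A)\le n$. It is also spanned by the $f_A$ with $n_D(A)\le n$. Comparing leading monomials gives $n_D=e$.

Now $\pi_D$ injects $S$ into $S'$, so it is also a bijection. By (G1), $\deg_{x_{33}}f_A=A_{33}$, and $D$ cannot raise this degree. Thus $\pi_D(A)_{33}\le A_{33}=\hat A_{33}$. Summing over $S$ forces equality for every $A$.

For $D'$, interchange the roles of the two kinds of bracket. ∎

### 4.3 Rigidity

The reduction of a pair by simultaneous crystal operators in the next proof follows an idea of Kashiwara and Saito [KS]; see also [Ba].

**Proposition 4.4.** If $\{f_A\}$ is good and $g\preceq f_A$, then $g\in\mathbb Qf_A$.

*Proof.* Write $A\to B$ if $f_B$ occurs in some $g\preceq f_A$. We must show that this forces $A=B$.

Suppose $A\to B$, and use the notation (4.3). Lemma 4.1 and (G1) give $r,s,u,v\ge0$. Lemma 4.1 and (G2) give $\min(B_{12},B_{23})\ge\min(A_{12},A_{23})$. So at least one of $r-u$ and $s-u$ is nonnegative. The same argument applies to $v$. Hence
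$$0\le u,v\le\max(r,s).\tag{4.5}$$

Suppose also that $r\ge s$. On passing from $A$ to $B$, the three terms in (4.4) change by
$$r-v,\qquad r+u-s,\qquad u.$$
All are nonnegative, so $n_D(B)\ge n_D(A)$.

Put $n=n_D(A)$. Then $D^{n+1}g\preceq D^{n+1}f_A=0$, so $D^{n+1}g=0$ and $n_D(B)\le n$. Thus $n_D(B)=n$. By (G3), $f_{\pi_D(B)}$ occurs in $D^ng$, and $D^ng\preceq f_{\pi_D(A)}$. We have proved:

$(*)$ *If $A\to B$, $A\neq B$ and $r\ge s$, then $\pi_D(A)\to\pi_D(B)$. These two matrices are distinct, and $s$ is unchanged.*

The last assertion is from Lemma 4.3. The same proof works for $D'$, because $n_{D'}-n_D$ is constant on $\mathcal R_{\mu\lambda}$. Transposition fixes $r$ and $s$, so $(*)$ also holds for the transpose $D''=\sum_jx_{j2}\partial/\partial x_{j1}$ of $D'$.

Among all good bases, choose a pair $A\to B$ with $A\neq B$ and $r+s$ minimal. After rotating, we may assume $r\ge s$. Then $r>0$ by (4.5).

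Apply $(*)$ for $D$. By minimality, the new value of $r$ is at least the old one. We may therefore apply $(*)$ for $D''$. This gives a pair $\tilde A\to\tilde B$ of distinct matrices with the same $s$.

Since $D$ and $D''$ commute, both of them kill $f_{\tilde A}$ and $f_{\tilde B}$. By Lemma 4.3 and its transpose, the $(2,1)$ and $(3,1)$ entries of $\tilde A$ and $\tilde B$ vanish. Their first columns have equal sums, so $\tilde A_{11}=\tilde B_{11}$. The new pair thus has $r=0$, contradicting minimality. ∎

**Proposition 4.5.** For every prime $p$, the classes of the indecomposables of $\dot{\mathcal U}_{\mathbb F_p}(\mathfrak{sl}_3)$ are the elements $q^tb$ with $b\in\dot{\mathbb B}$ and $t\in\mathbb Z$.

*Proof.* Let $P_s$ be the indecomposables of $\mathcal C_{\mathbb F_p}$, as in Lemma 3.1. Lift their idempotents to $\mathbb Z_p$ and extend scalars to $\mathbb Q_p$. By Theorem A these base changes respect classes in $\dot U_{\mathcal A}$. Hence
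$$[P_s]=\sum_bd_{bs}(q)\,b,\qquad d_{bs}\in\mathbb N[q,q^{-1}].$$
At $q=1$, let $m_s$ and $f_b$ be the coordinate functionals for the bases $\{[P_s]\}$ and $\dot{\mathbb B}$. For a word $W$ we have $m_s(W)\ge0$ and
$$f_b(W)=\sum_sd_{bs}(1)\,m_s(W).$$

Suppose $d_{bs}\neq0$. Then $m_s$ vanishes on every word on which $f_b$ vanishes. Choose $N$ such that $f_b$ factors through $S(3,N)$. The kernel of the map to $S(3,N)$ is spanned by the words that pass through an excluded weight. So $m_s$ also factors through $S(3,N)$.

Thus $m_s$ is a polynomial with $m_s\preceq f_b$. By Proposition 4.4 it is a nonzero multiple of $f_b$. For each $s$, this can happen for only one $b$. Therefore $[P_s]=d_{bs}b$. Since $[P_s]$ belongs to an $\mathcal A$-basis, $d_{bs}$ is a power of $q$. ∎

### Proof of Theorem B

By induction on $s$, we construct an object $\mathsf P_s$ over $\mathbb Z$ whose rational extension is $P_s$. At the same time we write $M_s$ as a sum of shifts of $\mathsf P_1,\dots,\mathsf P_s$.

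Let $P$ be a shift of some $\mathsf P_r$ already constructed. By (K1) and (4.1), $\operatorname{End}(P)=\mathbb Z$. Suppose that $X$ is defined over $\mathbb Z$ and that $P_{\mathbb Q}$ is a summand of $X_{\mathbb Q}$. Multiplicities are read from $[X]\in\dot U_{\mathcal A}$, so Proposition 4.5 shows that $P_{\mathbb F_p}$ is a summand of $X_{\mathbb F_p}$ for every $p$. Hence the composition pairing
$$\operatorname{Hom}(X,P)\times\operatorname{Hom}(P,X)\to\mathbb Z$$
is nonzero modulo every prime. By Smith normal form it takes the value $1$. So $P$ is a summand of $X$ over $\mathbb Z$.

Split off in this way all shifts of the $\mathsf P_r$ with $r<s$ from $M_s$, and call the remainder $\mathsf P_s$. Normalizing shifts gives the objects $\mathsf P_b$.

Now let $\Bbbk$ be arbitrary. By Step 1 of §3, every object is a summand of a finite sum of shifts of the $\mathsf P_b$. Their HOM spaces are free, with graded ranks as in (4.1).

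Divide by the ideal generated by the morphisms of positive degree between the $\mathsf P_b$. The quotient is the category of finitely supported families $(V_b)$ of finitely generated graded projective $\Bbbk$-modules, and $\bigoplus V_b\otimes\mathsf P_b$ maps to $(V_b)$. The ideal is nilpotent in each endomorphism ring, because only finitely many shifts occur in a given object. So two objects are isomorphic exactly when their images are. ∎

## 5. All other types

The construction below is modelled on the Kashiwara–Saito singularity and on Polo's examples in type $A$; see [KS, Wi].

### 5.1 An integer sequence

Since the diagram is connected and is not $A_1$ or $A_2$, there is a vertex $j$ with
$$\sum_{i\in J}m_i\ge2,$$
where $J$ is the set of neighbours of $j$ and $m_i=-a_{ij}$. Put
$$R(x,y)=\prod_{i\in J}\operatorname{Res}_u\bigl(Q_{ij}(u,x),Q_{ij}(u,y)\bigr)\in\mathbb Z[x,y].$$
This polynomial is homogeneous of degree $d=\sum_{i\in J}a_{ij}a_{ji}\ge2$. As all $t_{ij}=\pm1$, we have $R(x,0)=\pm x^d$ and $R(0,y)=\pm y^d$.

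Up to sign, the $i$th factor is the determinant of multiplication by $Q_{ij}(u,x)-Q_{ij}(u,y)$ on $\mathbb Z[x,y,u]/(Q_{ij}(u,y))$. This module is free of rank $m_i$ over $\mathbb Z[x,y]$, so the factor is divisible by $(x-y)^{m_i}$. Hence $(x-y)^2$ divides $R$.

Define integers $c_k$ by
$$\frac1{R(t,1)}=\sum_{k\ge0}c_kt^k.$$
The next lemma is a special case of a theorem of Pólya. We include a proof.

**Lemma 5.1.** Infinitely many primes divide a nonzero $c_k$.

*Proof.* Partial fractions give $c_k=\sum_\zeta p_\zeta(k)\zeta^k$ with polynomials $p_\zeta$. The polynomial $p_1$ is nonconstant, because the pole at $1$ is multiple.

Choose $T_0\ge1$ such that $\zeta^{T_0}=1$ for all roots of unity that occur. The average over $l$ modulo $T_0$ of the polynomials $\sum_{\zeta^{T_0}=1}\zeta^lp_\zeta$ is $p_1$. So this polynomial is nonconstant for some $l$.

By linear independence of exponential polynomials, the sequence $n\mapsto c_{k_0+nT}$ is nonconstant whenever $k_0\equiv l\pmod{T_0}$ and $T$ is a positive multiple of $T_0$. In particular, we can fix such a $k_0$ with $c_{k_0}\ne0$.

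Suppose that all primes in question lie in a finite set $S$ containing $3$. The recurrence for $c_k$ has extreme coefficients $\pm1$. So the sequence is purely periodic modulo $|c_{k_0}|\prod_{p\in S}p$, with a period $T$ divisible by $T_0$.

Then $c_{k_0+nT}/c_{k_0}$ is an integer congruent to $1$ modulo every $p\in S$. It has no prime factor, and it is $1$ modulo $3$, so it equals $1$. This contradicts nonconstancy. ∎

### 5.2 A summand detected by $c_k$

Write $E=E_j$ and $F=F_j$. Fix $k\ge1$, and put $a=k+1$ and $b=k(d-1)+1$. Choose $\lambda$, and set $\nu=\lambda-(k-1)\alpha_j$, so that
$$\langle h_i,\lambda\rangle=m_i(1-k)\quad(i\in J),\qquad\langle h_j,\nu\rangle\le b-a.$$
Define
$$W_1=EF^{b-1}1_\lambda,\qquad Z=\prod_{i\in J}E_i^{(m_i)}F_i^{(m_i)}1_\lambda,\qquad W_2=E^kF1_\nu,$$
$$X=W_1ZW_2,\qquad Y=E^{(a)}F^{(b)}1_\nu .$$

We use two facts about bubbles. Let $H_i(z)=1+\cdots$ be the generating series of the clockwise $i$-bubbles, arranged by degree. Let $s_\kappa(H_i)$ be the Jacobi–Trudi determinant in its coefficients.

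* **Thick bubbles** [KLMS, Theorem 4.9 and Proposition 5.15]. In weight $n$, the morphisms between $1_n$ and $E^{(m)}F^{(m)}1_n$ are spanned over the bubbles by thick cups or caps decorated with Schur polynomials. For $m\ge n$, the clockwise bubble of thickness $m$ decorated by $\kappa$ equals $\pm s_{\kappa+((m-n)^m)}(H)$.
* **Bubble slides** ([KL3, §3.1]; [BE, §7] for general parameters). Put $g_i(z,x)=t_{ij}^{-1}z^{m_i}Q_{ij}(z^{-1},x)$. The series $H_i$ to the left of an upward $j$-strand with dot $x$ equals $g_i(z,x)$ times $H_i$ to its right. For a downward strand the factor is $g_i(z,x)^{-1}$.

**Proposition 5.2.** Over any field $\mathbb F$, the object $Y$ is indecomposable. Some shift of $Y$ is a summand of $X$ if and only if $c_k\ne0$ in $\mathbb F$.

*Proof.* By [KLMS, Proposition 5.15] and (K1), $\operatorname{END}(Y)$ is nonnegatively graded with degree zero part $\mathbb F$. Let $\epsilon$ be the projection to that part. Define a functor
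$$L(W)=\operatorname{HOM}(Y,W)\big/\{f:\epsilon(gf)=0\text{ for all }g\in\operatorname{HOM}(W,Y)\}.$$
Then $L(W)\neq0$ exactly when a shift of $Y$ is a summand of $W$. Bubbles of positive degree in the rightmost region act as zero on $L(W)$. By the $\mathfrak{sl}_2$ decompositions [KLMS, Theorems 5.1 and 5.9], $L$ kills all words in $E,F$ of length less than $a+b$.

*Step 1: the module $L(W_1W_2)$.* Let $C_n$ be the coinvariant algebra of $S_n$ over $\mathbb F$. The nilHecke algebra is the endomorphism algebra of the polynomials over the symmetric polynomials. Also $L(Y)=\mathbb F$, and symmetric polynomials of positive degree kill it. Hence
$$L(E^aF^b1_\nu)\cong C_a\otimes C_b$$
as a module over the dots.

The sideways crossing $EF\to FE$ is invertible and commutes with dots, up to terms that factor through shorter words [Br, §§1–2]. Therefore $L(W_1W_2)\cong C_a\otimes C_b$ as well.

Let $x_0$ be the dot on the $E$ in $W_1$. Let $x_1,\dots,x_k$ and $y$ be the dots on the $E$'s and on the $F$ in $W_2$. In $C_a\otimes C_b$ we have
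$$x_0^{k+1}=0,\qquad y^b=0,\qquad x_0^ky^{b-1}\neq0.\tag{5.1}$$
Every symmetric polynomial in $x_1,\dots,x_k$ is equal there to a polynomial in $x_0$.

*Step 2: reduction to bubbles.* Let $\mathcal I\subset\operatorname{END}(1_\lambda)$ be the ideal spanned by the composites through $Z$. We claim that $L(X)\ne0$ exactly when $\mathcal I$, placed between $W_1$ and $W_2$, acts nontrivially on $L(W_1W_2)$.

If it does, then $L(X)\neq0$, because each such composite acts through $L(X)$.

For the converse, note that no strand of $Z$ has colour $j$. In (K1) we can therefore choose minimal diagrams in which the strands ending on $Z$ cross no $j$-strand. Every morphism $Y\to X$ is then a sum of composites $(1\,\alpha\,1)\circ f$, with $f:Y\to W_1W_2$ and $\alpha:1_\lambda\to Z$. The same holds in the opposite direction.

Thus every composite $Y\to X\to Y$ is a sum of terms $g\circ(1\,\beta\,1)\circ f$ with $\beta\in\mathcal I$. If $\mathcal I$ acts as zero, then $\epsilon$ kills all these terms. This proves the claim.

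*Step 3: computation.* By the thick bubble formula and the choice of $\lambda$, the ideal $\mathcal I$ is generated by the elements
$$\prod_{i\in J}s_{\kappa_i+((km_i)^{m_i})}(H_i),\tag{5.2}$$
where $\kappa_i$ has at most $m_i$ parts. Sliding to the right across $W_2$ shows that $H_i(z)$ acts as
$$\frac{g_i(z,x_1)\cdots g_i(z,x_k)}{g_i(z,y)}.$$

We use the factorization formula for supersymmetric Schur functions [Ma, I.3, Example 23]. If $H=\prod_{l=1}^n(1-\eta_lz)\big/\prod_{e=1}^m(1-\xi_ez)$, then
$$s_{(n^m)}(H)=\prod_{e,l}(\xi_e-\eta_l).$$
It follows that the generator (5.2) with all $\kappa_i$ empty acts as $\pm\prod_{l=1}^kR(x_l,y)$. This polynomial has degree $kd=k+(b-1)$. Every other generator acts as a homogeneous polynomial in $x_0,y$ of larger degree, and so acts as zero by (5.1).

In $C_a[y^{\pm1}]$, symmetry gives $\prod_{l=0}^kR(x_l,y)=R(0,y)^{k+1}$. Hence
$$\prod_{l=1}^kR(x_l,y)=\pm\frac{y^{d(k+1)}}{R(x_0,y)}=\pm\sum_{n=0}^kc_nx_0^ny^{dk-n}.$$
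The equality of the outer terms holds in $C_a[y]$. After imposing $y^b=0$, only $\pm c_kx_0^ky^{b-1}$ remains. By (5.1), this is nonzero exactly when $c_k\neq0$ in $\mathbb F$. ∎

### Proof of Theorem C(1)

Suppose that $p$ divides $c_k\neq0$. By Proposition 5.2, $[Y]$ belongs to both bases of indecomposables. Its coefficient in $[X]$ is nonzero over $\mathbb Q$ and zero over $\mathbb F_p$. So the bases differ. Lemma 5.1 supplies infinitely many such $p$.

In finite or simply-laced type we can choose $j$ with $a_{ji}=-1$ for all $i\in J$. If there is a multiple bond, take $j$ to be its long end. Then $Q_{ij}=\pm u^{m_i}\pm v$, so
$$R=\pm(x-y)^d,\qquad c_k=\pm\binom{k+d-1}{d-1}.$$
This is divisible by any given prime $p$ when $k+1$ is a large power of $p$. ∎

### 5.3 Failure of cancellation

Choose $k$ and a prime $p\ge5$ with $p\mid c_k\ne0$. Shift $X$ so that $Y_{\mathbb Q}$ is a summand of $X_{\mathbb Q}$.

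**Lemma 5.3.** If an automorphism $\Phi$ of $X\oplus Y$ over $\mathbb Z$ has $(Y,Y)$-component $n\cdot1_Y$, then $n\equiv\pm1\pmod p$.

*Proof.* By Lemma 3.1 there is a finite set $S$ of pairs $(s,t)$ with the following property. Over both $\mathbb Q$ and $\mathbb F_p$, the indecomposable summands of
$$G=X\oplus Y\oplus\bigoplus_{(s,t)\in S}M_s\{t\}$$
are exactly the $P_s\{t\}$ with $(s,t)\in S$. To find $S$, start with the labels of the summands of $X\oplus Y$, and repeatedly add the labels of the summands of the corresponding monomials. This process stops because the index $s$ decreases.

Put $\Lambda=\operatorname{End}(G)$, and let $e_{s,t}\in\Lambda$ be the projection to $M_s\{t\}$. For $\mathbb F=\mathbb Q$ or $\mathbb F_p$, consider the map
$$[V]\mapsto(\dim e_{s,t}V)_{(s,t)\in S}$$
from the Grothendieck group of finite-dimensional $\Lambda\otimes\mathbb F$-modules to $\mathbb Z^S$. By Lemma 3.1 it is unitriangular on simple modules, so it is an isomorphism. Reducing a $\Lambda$-lattice modulo $p$ preserves these dimensions. Therefore the reductions of lattices generate the Grothendieck group of $\Lambda\otimes\mathbb F_p$-modules.

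Extend $\Phi$ by the identity to a unit of $\Lambda$. It has determinant $\pm1$ on every lattice. Determinants are multiplicative in exact sequences, so it has determinant $\pm1$ on every finite-dimensional $\Lambda\otimes\mathbb F_p$-module.

Apply this to the degree zero part of $L(G)$ over $\mathbb F_p$. Since $L(X)=0$ and $L(Y)=\mathbb F_p$, the determinant is $n$. ∎

### Proof of Theorem C(2)

The following construction is analogous to that of Swan modules. Clearing denominators gives $f:Y\to X$ and $g:X\to Y$ over $\mathbb Z$ with $gf=N\cdot1_Y$ and $N\neq0$. Choose $n$ coprime to $N$ with $n\equiv2\pmod p$, and write $NN'+nn'=1$.

The map $\iota=(f,n):Y\to X\oplus Y$ has the retraction $(N'g,n')$. Let $X'$ be its complement, so that
$$X'\oplus Y\cong X\oplus Y.$$
If $X'\cong X$, we obtain an automorphism of $X\oplus Y$ that restricts to $\iota$ on $Y$. Lemma 5.3 then gives $2\equiv\pm1\pmod p$, which is false for $p\ge5$. Hence $X'\not\cong X$. ∎
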